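\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EN}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}

\title[Optimal growth for monotonicity results]
{The optimal growth for monotonicity results\\ in the calculus of variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal growth at infinity that forces minimizers and stable
solutions of
$$\int F(\nabla u,u,x')\,dx$$
to be one-dimensional in the variables on which $F$ does not depend. If $a(R)$
is the integral of $|F_{pp}|\,|\nabla u|^2$ over $B_R$, then
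$\int^\infty R\,dR/a(R)=\infty$ is sufficient, even when $F$ is only measurable
in $(u,x')$, and no weaker bound on $a$ suffices. For smooth uniformly elliptic
functionals with at least four invariant directions we exceed quadratic growth
by a power, which is optimal in high dimensions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the rigidity of minimizers and stable solutions of energies
\begin{equation}\label{functional}
\int_\Omega F(\nabla u,u,x')\,dx,\qquad
x=(x',y)\in\Omega=\mathcal U\times\R^m\subseteq\R^n,
\end{equation}
which are invariant under translations of $y$. Results of this kind classify
global solutions of phase transition and free boundary problems. Savin and
Valdinoci \cite{SV} found a criterion for general $F$: a $C^1$ stable solution
is one-dimensional in $y$, for each fixed $x'$, as soon as
\begin{equation}\label{quadratic}
\int_{\Omega\cap B_R}|F_{pp}(\nabla u,u,x')|\,|\nabla u|^2\,dx\le CR^2 .
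\end{equation}
They assume that $F$ is $C^3$ and that $F_{pp}$ is doubling. They also observe
that $R^2$ may be multiplied by $\log R$, by $\log R\,\log\log R$, and so on.

Our main result gives the exact range of this criterion. The right hand side of
\eqref{quadratic} can be replaced by a nondecreasing function $\Psi(R)$ if and
only if
\begin{equation}\label{test}
\int^\infty\frac{R\,dR}{\Psi(R)}=\infty .
\end{equation}
The sufficiency requires no continuity of $F$ in $(u,x')$ and allows free
boundaries. For minimizers, $u$ only has to be locally Lipschitz. The necessity
holds for smooth $F$ and in every dimension.

Our counterexamples at the threshold \eqref{test} are not uniformly elliptic,
and for $m\ge4$ this cannot be avoided. We show that for a smooth functional
with ellipticity constant $K$, the exponent $2$ in \eqref{quadratic} can be
raised by an amount of order $K^{-1/2}$. When $m=n$, our exponent is optimal for
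all $K$ if $n\ge26$, and for large $K$ if $n\ge7$. We do not decide whether there
is such a gain for $m=2,3$; see Remark \ref{open}.

Condition \eqref{test} is the classical volume test for parabolicity \cite{Gr}.
For semilinear equations, symmetry is often derived from the linear Liouville
theorem of \cite{BCN}; see \cite{GG,AC}. Its growth assumption was relaxed by
Moschini \cite{Mo} and characterized by Villegas \cite{Vi}. Thus for smooth
semilinear equations the sufficiency of \eqref{test} is not new. However, that
method needs a linearized equation, which is not available when $F$ is only
measurable in $u$, and the counterexamples in \cite{Vi} concern the linear
problem. The approach through the Sternberg--Zumbrun inequality \cite{SZ},
developed in \cite{FSV} and recently in \cite{ScV} for anisotropic operators,
also differentiates the equation.

More is known for particular equations. For $\Delta u=f(u)$ and $n\ge4$, the
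energy decay estimates of \cite{HZZ}, which build on \cite{CFRS}, give exponents
at least as good as ours. They use rotations and dilations, which are not
available for general $F$. For the Allen--Cahn equation, bounded stable
solutions in $\R^3$ have been classified without any growth assumption
\cite{CFFFS,LLW}, and the same has been announced up to dimension seven
\cite{OAI}.

We keep the scheme of \cite{SV}. One translates $u$ in a large ball, glues it
back to $u$ at a small cost, and takes the maximum or minimum with $u$. Then one
looks for a local modification that saves more than this cost. What changes is
the local step. For stable solutions we use the partial hodograph transform
\cite{KN}. It makes $u$ an independent variable, so that the dependence of $F$
on $u$ only produces measurable coefficients, and the Harnack inequality takes
the place of the Hopf lemma. For minimizers we blow up at a generic pair of
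points on the same level, which we select with the area formula. The gain of a
power comes from combining the Sternberg--Zumbrun inequality with a Hardy
inequality along level sets, an idea used for semilinear equations by Cabr\'e
\cite{Ca}; see also \cite{CM}.

Section \ref{main} contains the statements and Section \ref{appl} two
applications. The local analysis is in Section \ref{local} and the estimates at
infinity are in Section \ref{infinity}. We prove the rigidity theorems in
Sections \ref{proofs} and \ref{power}, and we construct the examples in Section
\ref{examples}.

\section{Main results}\label{main}

Let $1\le m\le n$ and $\Omega=\mathcal U\times\R^m$, with
$\mathcal U\subseteq\R^{n-m}$ open. If $m=n$, there is no variable $x'$ and
$\Omega=\R^n$. We identify $\R^m$ with $\{0\}\times\R^m$, we write $p=(p',p_y)$,
and we use the operator norm for matrices. We always assume that
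\begin{equation}\label{H1}
\begin{gathered}
\text{$F(p,z,x')$ is Borel, locally bounded and convex in $p$;}\\
\text{for each $(z,x')$ it is $C^2$ in $p$, with $F_{pp}>0$, on $\{p_y\ne0\}$.}
\end{gathered}
\end{equation}
For $u$ locally Lipschitz in $\Omega$ we set
$$\EN_R(u):=\int_{\Omega\cap B_R}F(\nabla u,u,x')\,dx .$$
The competitors are those introduced in \cite{SV}.

\begin{definition}
A \emph{deformation} of $u$ in $B_R$ is a function $u(x+\psi(x))$, where
$\psi:\R^n\to\R^m$ has compact support in $B_R$ and Lipschitz constant less than
$1$. We write $v\in D_R(u)$ if $v$ is locally Lipschitz and there are finitely
many deformations of $u$ in $B_R$ such that at each point $v$ agrees with one of
them. If they all satisfy $\|\psi\|_{C^{0,1}}\le t$, we write $v\in D^t_R(u)$.
\end{definition}

\begin{definition}\label{defstable}
Suppose that $\EN_R(u)$ is finite for all $R$. We call $u$ a \emph{minimizer} if
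$\EN_R(v)\ge\EN_R(u)$ for all $R$ and all $v\in D_R(u)$. We call $u$
\emph{stable} if, for each $R$,
$$\inf_{v\in D^t_R(u)}\EN_R(v)\ge\EN_R(u)-o(t^2)\qquad\text{as }t\to0^+.$$
It is understood that the energies being compared are well defined in
$(-\infty,+\infty]$.
\end{definition}

This is the $\{e_k,\dots,e_n\}$-stability of \cite{SV}, with $k=n-m+1$. For
$m=1$, their $e_n$-minimizers are minimizers in our sense. When $\Omega=\R^n$,
every \emph{classical minimizer}, that is, a minimizer under all compactly
supported Lipschitz perturbations, is a minimizer in our sense.

The growth of $u$ is measured by the weights
\begin{align*}
\omega&:=|F_{pp}(\nabla u,u,x')|\,|\nabla_yu|^2,\\
\omega^*&:=\sup_{|q|\le|\nabla_yu|/2}|F_{pp}(\nabla u+q,u,x')|\,|\nabla_yu|^2,
\end{align*}
both taken to be $0$ where $\nabla_yu=0$, and by their integrals
$$a(R):=\int_{\Omega\cap B_R}\omega\,dx,\qquad
a^*(R):=\int_{\Omega\cap B_R}\omega^*\,dx .$$
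The doubling condition of \cite{SV}, written for all the $y$-directions, is
\begin{equation}\label{doubling}
|F_{pp}(p+q,z,x')|\le C\,|F_{pp}(p,z,x')|\qquad\text{for }|q|\le|p_y|/2 .
\end{equation}
It gives $a\le a^*\le Ca$. We do not assume it.

Our first result concerns stable solutions.

\begin{theorem}\label{T1}
Let $m\ge2$, and let $F_{pp}$ and $F_{pp}^{-1}$ be locally bounded in
$\{p_y\ne0\}\times\R\times\mathcal U$. Let $u$ be stable and of class $C^1$ in
$\{u\notin Z\}$, for some closed nowhere dense set $Z\subset\R$. Assume that
$a^*(R)$ is finite for all $R$ and that
\begin{equation}\label{growth}
\int^\infty\frac{R\,dR}{a(R)}=\infty .
\end{equation}
Then for each $x'\in\mathcal U$ there is a unit vector $\xi\in\R^m$ such that
$u(x',y)$ depends only on $\xi\cdot y$. Moreover, $\nu:=\nabla_yu/|\nabla_yu|$
is constant on each connected component of the open set
$$\mathcal R:=\{x\in\Omega:\ u(x)\notin Z,\ \nabla_yu(x)\ne0\}.$$
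\end{theorem}

The main theorem of \cite{SV} (Theorem 2.11 there) is the case in which $F$ is
$C^3$, $Z$ is empty, and \eqref{quadratic} and \eqref{doubling} hold. That local
integrability of $\omega^*$ can replace \eqref{doubling} was already noted in
\cite[Remark 7.5]{SV}.

\begin{remark}
Condition \eqref{growth} involves only the derivatives of $u$ in $y$, and it
allows all the iterated logarithms of \cite[Remark 2.13]{SV}. It also holds if
$a(R_j)\le CR_j^2$ only along a sequence $R_j\to\infty$, since each interval
$(R_j/2,R_j)$ then contributes at least $3/(8C)$ to the integral.
\end{remark}

For minimizers we need neither the $C^1$ regularity of $u$ nor the local bounds
on $F_{pp}$. The next result extends \cite[Theorem 2.5]{SV}.

\begin{theorem}\label{T2}
Let $m\ge1$ and let $u$ be a locally Lipschitz minimizer. Assume that $a^*(R)$
is finite for all $R$ and that $\int^\infty R\,dR/a^*(R)=\infty$. Then $u$ is
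monotone on every line parallel to $\R^m$. In particular, $u(x',\cdot)$ is
one-dimensional for each $x'\in\mathcal U$.
\end{theorem}

The growth assumptions in these two theorems cannot be weakened.

\begin{theorem}\label{T3}
Let $\Psi:[1,\infty)\to(0,\infty)$ be nondecreasing, with
$\int_1^\infty R\,dR/\Psi(R)<\infty$. In each of the following cases there are
$F\in C^\infty$ with $F_{pp}>0$ and $u\in C^\infty(\R^n)$ such that
\begin{equation}\label{Psi}
\int_{B_R}|F_{pp}(\nabla u,u,x')|\,|\nabla u|^2\,dx\le\Psi(R)
\qquad\text{for all }R\ge1 .
\end{equation}
\begin{itemize}
\item[(a)] $1\le m<n$, $F$ is quadratic in $p$ (so that \eqref{doubling} holds),
and $u$ is a bounded classical minimizer which is a strictly decreasing function
of $|y|$.
\item[(b)] $m=n\ge2$, $F=F(p,z)$, and $u=|x|^2/2$ is stable.
\end{itemize}
\end{theorem}

Our last theorem deals with uniformly elliptic functionals. We assume that there
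are a constant $K\ge1$ and a positive $C^1$ function $b$ such that
\begin{equation}\label{elliptic}
b(u,x')\,I\le F_{pp}(\nabla u,u,x')\le K\,b(u,x')\,I\qquad\text{in }\Omega .
\end{equation}
For $m\ge4$ we define
$$\gamma(m,K):=2+\min\left\{2\sqrt{\frac{m-1}K},\
\frac{2\sqrt{4+K(2m-7)}-4}{K}\right\}>2 .$$

\begin{theorem}\label{T4}
{\rm (a)} Let $m\ge4$, $\Omega=\R^n$ and $F\in C^3$. Let $u\in C^3(\R^n)$ be
stable and satisfy \eqref{elliptic}. If
$$\liminf_{R\to\infty}R^{-\gamma(m,K)}\,a(R)=0,$$
then $u$ does not depend on $y$.

{\rm (b)} For $m=n\ge2$ and every $K\ge1$ there is a smooth $F(p,z)$, satisfying
\eqref{H1} and \eqref{doubling}, for which $u=|x|^2/2$ is stable,
\eqref{elliptic} holds, and
$$a(R)\le CR^{2+2\sqrt{(n-1)/K}}\qquad\text{for all }R\ge1 .$$
\end{theorem}

The exponents in (a) and (b) coincide when $n\ge7$ and $K\ge16(n-1)/(n-6)^2$,
hence for all $K$ when $n\ge26$. Letting $K\to\infty$ in (b), we see that the
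exponent $2$ in \eqref{quadratic} is optimal also among the functionals $F(p,z)$
that satisfy all the hypotheses of \cite{SV}.

\begin{remark}\label{open}
For $m=n\le3$ the conclusion of Theorem \ref{T4}(a) fails, since a planar layer
has $a(R)\le CR^2$. We do not know whether, for $m=2,3$ and a fixed $K$, some
power larger than $2$ still forces one-dimensional symmetry. We do not know this
even for $\Delta u=f(u)$ with arbitrary $f$. For $m\ge4$ we do not determine the
best exponent outside the range above. We also do not know whether Theorem
\ref{T1} holds for all locally Lipschitz stable solutions.
\end{remark}

\section{Applications}\label{appl}

\subsection{De Giorgi's conjecture with measurable potentials}
The symmetry of minimizers in dimensions $2$ and $3$, known for smooth
potentials from \cite{GG,BCN,AC}, does not require any regularity of the
potential.

\begin{corollary}
Let $F=\Phi(p)+W(z)$, where $\Phi\in C^2(\R^n)$, $D^2\Phi>0$, and $W$ is Borel
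and locally bounded. Let $u$ be a globally Lipschitz classical minimizer in
$\R^n$. If $n=2$, or if $n=3$ and $u$ is bounded, then $u$ is one-dimensional.
\end{corollary}

\begin{proof}
We have $\omega^*\le C|\nabla u|^2$. By Theorem \ref{T2}, it suffices to show
that $\int_{B_R}|\nabla u|^2\le CR^2$, which is clear for $n=2$.

Let $n=3$ and $J:=[\inf u,\sup u]$. Subtracting an affine function of $p$ from
$F$ does not change the minimizers. So we may assume that $\Phi(0)=0$,
$\nabla\Phi(0)=0$ and $\inf_JW=0$. Choose $z_R\in J$ with $W(z_R)\le1/R$, and a
cutoff $\chi$ supported in $B_R$, with $\chi=1$ in $B_{R-1}$ and
$|\nabla\chi|\le2$. Then
$$c\int_{B_R}|\nabla u|^2\le\EN_R(u)\le\EN_R\big(\chi z_R+(1-\chi)u\big)
\le CR^2.\qedhere$$
\end{proof}

\subsection{Two-phase free boundary problem}
The integrand $F=|p|^2+\chi_{\{z>0\}}$ satisfies the hypotheses of Theorem
\ref{T1}. Taking $Z=\{0\}$, we find that a globally Lipschitz function in $\R^2$
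which is harmonic in $\{u\ne0\}$ and stable in the sense of Definition
\ref{defstable} is one-dimensional. Nothing is assumed about the free boundary.

\section{Local perturbations}\label{local}

In this section we lower the energy of the maximum or minimum of $u$ and one of
its translates by a local deformation. We write $\bar x=(x_1,\dots,x_{n-1})$,
and we recall that $e_n\in\R^m$. The first lemma is a version of
\cite[Lemma 4.1]{SV} for nonsmooth $u$ and $F$.

\begin{lemma}\label{L1}
Suppose that $u$ is locally Lipschitz and is not monotone on some line in the
direction $e_n$. Then there are $t\ne0$, a ball $B\Subset\Omega$ and a
deformation $v$ of $u$, with $v=u$ outside $B$, such that the following holds.
If $g:=\max\{u,u(\cdot+te_n)\}$, then $\max\{g,v\}$ has less energy in $B$ than
$g$.
\end{lemma}

\begin{proof}
\emph{Step 1: a generic pair of points.}
Call a point \emph{good} if $u$ is differentiable there with $u_n\ne0$, and it
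is a Lebesgue point of $\nabla u$ and of all the functions
$x\mapsto F(P,u(x),x')$ with $P\in\mathbb Q^n$. The map $x\mapsto(\bar x,u(x))$
is locally Lipschitz, with Jacobian $|u_n|$. By the area formula, it sends the
points that are not good to a null set.

Since $u$ is continuous, there is a nonempty open set of pairs $(\bar x,z)$ for
which $s\mapsto u(\bar x,s)$ crosses the level $z$ both upwards and downwards.
Choosing such a pair outside the null set, we find good points $x_0$ and
$x_0+te_n$ at which $u=z$, and whose gradients $p:=\nabla u(x_0)$ and
$q:=\nabla u(x_0+te_n)$ satisfy $p_n>0>q_n$. We set $F_0:=F(\cdot,z,x_0')$.

\emph{Step 2: the linear problem.}
Let $\sigma:=(q-p)\cdot x$, and let $x^\perp$ be the projection of $x$ on
$(q-p)^\perp$. For $\alpha\in(0,1)$ and $L>0$ put
$$c(x):=\big(1-|x^\perp|/L\big)^+,\qquad
\psi:=\frac1{p_n}\big(c-\alpha|\sigma-c|\big)^+ .$$
The function $\psi$ has compact support. We fix $\alpha$ so small that its
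Lipschitz constant is at most $1/2$ for all large $L$. Consider
$$g_0:=\max\{p\cdot x,\,q\cdot x\}=p\cdot x+\sigma^+,\qquad
v_0:=p\cdot x+p_n\psi .$$
Then
$$E:=\{v_0>g_0\}=\Big\{-\frac{1-\alpha}{\alpha}\,c<\sigma<c\Big\},$$
and $\nabla v_0=(1-\alpha)p+\alpha q+(1-\alpha)\nabla c$ in $E$. On the other
hand, $\nabla g_0=q$ on a fraction $\alpha$ of $E$, and $\nabla g_0=p$ on the
rest. Hence the average of $F_0(\nabla v_0)-F_0(\nabla g_0)$ over $E$ is at most
$$F_0\big((1-\alpha)p+\alpha q\big)-(1-\alpha)F_0(p)-\alpha F_0(q)+C/L .$$
Since $F_0$ is convex, and strictly convex near $p$, this is negative for large
$L$. We fix such an $L$.

\emph{Step 3: blow-up.}
For small $r>0$ let $v(x):=u\big(x+r\psi((x-x_0)/r)e_n\big)$. For
$f\in\{u,\,u(\cdot+te_n),\,v\}$ set $f_r(x):=(f(x_0+rx)-z)/r$. As $r\to0$, these
three functions converge locally uniformly to $f_0=p\cdot x$, $q\cdot x$ and
$v_0$ respectively. Their gradients are locally bounded and converge locally in
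measure.

By \eqref{H1}, $F$ is Lipschitz in $p$, locally uniformly in all its variables.
Since the two points are good, the energy density of $f$ at $x_0+rx$ therefore
converges to $F_0(\nabla f_0)$, boundedly and locally in measure. For $f=v$ we
use here that $x\mapsto x+\psi(x)e_n$ is bi-Lipschitz and preserves $x'$.

The same convergence holds for maxima of these functions. Indeed, the density of
a maximum is a.e.\ that of a function attaining it, and limits that agree on a
set have the same gradient a.e.\ on that set. So the difference between the
energies of $\max\{g,v\}$ and $g$, divided by $r^n$, tends to
$$\int_E\big[F_0(\nabla v_0)-F_0(\nabla g_0)\big]\,dx<0.\qedhere$$
\end{proof}

The second lemma produces a gain of order $t^2$ for small translations.

\begin{lemma}\label{L2}
Let $F$ and $u$ be as in Theorem \ref{T1}, with no assumption on the growth.
Suppose that $\nu$ is not constant in any neighborhood of a point
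$x_0\in\mathcal R$. Then there are a unit vector $e\in\R^m$, an open set
$N\Subset\Omega$ and constants $c,C>0$ with the following property. For every
small $t>0$ there is $\psi:\R^n\to\R^m$, with compact support in $N$ and
$\|\psi\|_{C^{0,1}}\le Ct$, such that replacing
$$g_t:=\min\{u,u(\cdot+te)\}$$
by $g_t(x+\psi(x))$ lowers the energy in $N$ by at least $ct^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: change of variables.}
After a rotation of $\R^m$ we have $\nu(x_0)=e_n$. Let $N$ be an open cube
centered at $x_0$, with $\overline N\subset\mathcal R$ and $u_n>0$ on
$\overline N$. The map $x\mapsto X=(\bar x,z):=(\bar x,u(x))$ is a $C^1$
diffeomorphism of $N$, and we write its inverse as $X\mapsto(\bar x,h(X))$. Let
$D_r$ denote the ball of radius $r$ around the image $X_0$ of $x_0$. We fix $r$
so that $\overline{D_{3r}}$ lies in the image of $N$.

If $e\in\R^m$ is orthogonal to $e_n$, then $h_e=-u_e/u_n$ vanishes at $X_0$. By
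hypothesis, $h_e$ does not vanish identically in $D_r$ for some such unit vector
$e$. Changing the sign of $e$ if necessary, we have
\begin{equation}\label{he}
h_e^+(X_0)=0,\qquad h_e^+\not\equiv0\quad\text{in }D_r .
\end{equation}

In the new variables the energy density is $G(\nabla h,X)$, where
$$G(q,X):=q_n\,F\Big(\Big(-\frac{\bar q}{q_n},\frac1{q_n}\Big),z,x'\Big),
\qquad q_n>0 .$$
This function is invariant under translations of $X$ in the direction $e$. It is
$C^2$ in $q$, and
$$G_{qq}\,\xi\cdot\xi=\frac1{q_n}F_{pp}\,\tilde\xi\cdot\tilde\xi,\qquad
\tilde\xi:=\Big(\bar\xi-\frac{\xi_n}{q_n}\,\bar q,\ \frac{\xi_n}{q_n}\Big).$$
We fix a compact convex subset of $\{q_n>0\}$ that contains a neighborhood of
$\nabla h(\overline{D_{3r}})$. For $q$ in this set and $X\in D_{3r}$, the
gradient $G_q$ is bounded and $C_0^{-1}I\le G_{qq}\le C_0I$ for some $C_0$.

For small $t$, the function $g_t$ is strictly increasing in $x_n$ in $N$. Its
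inverse in $D_{2r}$ is
$$\max\{h,h(\cdot+te)\}=h+t\,d_t^+,\qquad
d_t(X):=\frac{h(X+te)-h(X)}t .$$

\emph{Step 2: admissible perturbations.}
Let $(g,k,D)$ be either $(u,h,D_{3r})$ or $(g_t,h+td_t^+,D_r)$, and let
$\phi\in C^\infty_c(D)$. The function $\zeta(x):=\phi(\bar x,g(x))$ has compact
support in $N$, and we extend it by zero. Its Lipschitz norm is bounded
independently of $t$. For small $s$ define $\tilde g$ by
$$\tilde g\big(x+s\zeta(x)e_n\big)=g(x).$$
Then $\tilde g(x)=g(x+\psi(x))$, where $\psi$ is parallel to $e_n$, has compact
support in $N$, and satisfies $\|\psi\|_{C^{0,1}}\le C_\phi|s|$. The inverse of
$\tilde g$ in $D$ is $k+s\phi$. So passing from $g$ to $\tilde g$ changes the
energy by
\begin{equation}\label{change}
\int_D\big[G(\nabla k+s\nabla\phi,X)-G(\nabla k,X)\big]\,dX .
\end{equation}
Taking $g=u$ and using stability, we obtain, in the weak sense,
\begin{equation}\label{EL}
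\dv G_q(\nabla h,X)=0\qquad\text{in }D_{3r}.
\end{equation}

\emph{Step 3: the linear equation.}
The function $h(\cdot+te)$ solves \eqref{EL} in $D_{2r}$. Therefore
$$\dv(A_t\nabla d_t)=0\quad\text{in }D_{2r},\qquad
A_t:=\int_0^1G_{qq}(\nabla h+\tau t\nabla d_t,X)\,d\tau .$$
Since $h$ is $C^1$, we have $d_t\to h_e$ and $t\nabla d_t\to0$ uniformly. Hence
$A_t\to A:=G_{qq}(\nabla h,X)$ pointwise and boundedly. By the Caccioppoli
inequality, $d_t$ is bounded in $H^1(D_r)$, and so $d_t^+\rightharpoonup h_e^+$
in $H^1(D_r)$.

The matrix $A$ is measurable and uniformly elliptic. By \eqref{he} and the
Harnack inequality \cite[Theorem 8.20]{GT}, the function $h_e^+$ is not a weak
solution of $\dv(A\nabla\,\cdot\,)=0$ in $D_r$. So there is
$\phi\in C^\infty_c(D_r)$ with $\int A\nabla h_e^+\cdot\nabla\phi<0$. After
multiplying $\phi$ by a small positive constant, we have
\begin{equation}\label{gain}
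-2c:=\int_{D_r}\big[A\nabla h_e^+\cdot\nabla\phi+C_0|\nabla\phi|^2\big]\,dX<0 .
\end{equation}

We now apply Step 2 with $g=g_t$, $s=t$ and this $\phi$. Almost everywhere,
$$G_q(\nabla h+t\nabla d_t^+,X)=G_q(\nabla h,X)+tA_t\nabla d_t^+ .$$
By Taylor's formula and \eqref{EL}, the quantity \eqref{change} is at most
$$t^2\int_{D_r}\big[A_t\nabla d_t^+\cdot\nabla\phi+C_0|\nabla\phi|^2\big]\,dX .$$
By \eqref{gain}, this is less than $-ct^2$ for small $t$.
\end{proof}

\section{Perturbations at infinity}\label{infinity}

We first replace the logarithmic cutoff by one that is adapted to $a$.

\begin{lemma}\label{L3}
Assume that $a(R)$ is finite for all $R$ and that \eqref{growth} holds. For any
ball $B$ and any $\eps>0$ there is a compactly supported Lipschitz function
$\eta$ such that
$$\eta=1\ \text{ in }B,\qquad|\nabla\eta|\le\eps,\qquad
\int_\Omega\omega\,|\nabla\eta|^2\,dx\le\eps .$$
The same is true with $a^*$ and $\omega^*$ in place of $a$ and $\omega$.
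\end{lemma}

\begin{proof}
Since $a$ is nondecreasing, \eqref{growth} gives $\sum_j4^j/a(2^{j+1})=\infty$.
Hence the numbers $c_j:=4^j/(4^j+a(2^{j+1}))$ also have an infinite sum. Choose
$i\ge0$ with $B\subseteq B_{2^i}$, and then $l$ with
$S:=c_i+\dots+c_l\ge1/\eps$. Let $\eta$ be radial and equal to $1$ in $B_{2^i}$,
let it decrease linearly by $c_j/S$ on $2^j\le|x|\le2^{j+1}$ for $i\le j\le l$,
and let it vanish outside $B_{2^{l+1}}$. Then $|\nabla\eta|\le1/S$ and
$$\int_\Omega\omega\,|\nabla\eta|^2\le\frac1{S^2}\sum_{j=i}^l
\frac{c_j^2\,a(2^{j+1})}{4^j}\le\frac1S.\qedhere$$
\end{proof}

Let $e\in\R^m$ be a unit vector, and let $\eta$ be Lipschitz with compact
support in $B_R$. For $|t|\,\|\nabla\eta\|_\infty\le1/4$ we define $u^t$ by
$$u^t\big(x-t\eta(x)e\big)=u(x).$$
This is a deformation of $u$ in $B_R$, and $u^t\in D_R^{C|t|}(u)$ with $C$
depending on $\eta$. We have $u^t(x)=u(x+te)$ whenever $\eta(x+te)=1$. The next
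estimate follows the computation in \cite[Section 5]{SV}.

\begin{lemma}\label{L4}
Assume that $a^*(R)<\infty$. Let $u$ be a minimizer, or let $u$ be stable and
$t$ small. Then $\EN_R(u^{\pm t})$ are finite, and
$\Delta(t):=\EN_R(u^t)+\EN_R(u^{-t})-2\EN_R(u)$ satisfies
\begin{equation}\label{cost}
\Delta(t)\le3t^2\int_\Omega\omega^*|\nabla\eta|^2\,dx,\qquad
\lim_{t\to0}\frac{\Delta(t)}{t^2}\le\int_\Omega\omega\,|\nabla\eta|^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
A change of variables gives $\EN_R(u^t)=\int_{\Omega\cap B_R}\Gamma(t)\,dx$,
where
$$\Gamma(s):=(1-s\eta_e)\,F(P(s),u,x'),\qquad
P(s):=\nabla u+\frac{s\,u_e}{1-s\eta_e}\,\nabla\eta .$$
Where $u_e=0$, the function $\Gamma$ is affine in $s$. Elsewhere,
$|P(s)-\nabla u|\le|u_e|/3$ for $|s|\le|t|$, and
$$0\le\Gamma''(s)=\frac{u_e^2}{(1-s\eta_e)^3}\,
F_{pp}(P(s),u,x')\nabla\eta\cdot\nabla\eta\le3\,\omega^*|\nabla\eta|^2 .$$
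For $t>0$ we have
$$\Gamma(t)+\Gamma(-t)-2\Gamma(0)=\int_{-t}^t(t-|s|)\,\Gamma''(s)\,ds .$$
So $\Gamma(t)+\Gamma(-t)$ is integrable. By Definition \ref{defstable} both
terms have integrable negative part, and hence both are integrable. The first
bound in \eqref{cost} follows at once, and the second follows by dominated
convergence.
\end{proof}

We shall also use that $\max\{u,u^t\}$ and $\min\{u,u^t\}$ belong to
$D_R(u)\cap D^{C|t|}_R(u)$, and that
\begin{equation}\label{lattice}
\EN_R(\max\{u,u^t\})+\EN_R(\min\{u,u^t\})=\EN_R(u)+\EN_R(u^t).
\end{equation}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
We first show that $\nu$ is locally constant in $\mathcal R$. If not, let $e$,
$N$ and $c$ be given by Lemma \ref{L2}. By Lemma \ref{L3} there is $\eta$, with
compact support in some $B_R$ and equal to $1$ near $\overline N$, such that
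$\int\omega|\nabla\eta|^2\le c/2$. Let $w_t:=\min\{u,u^t\}$. We use
\eqref{lattice}, then stability for $\max\{u,u^t\}$ and for $u^{-t}$, and
finally \eqref{cost}. This gives
$$\EN_R(w_t)\le\EN_R(u^t)+o(t^2)\le\EN_R(u)+\Delta(t)+o(t^2)
\le\EN_R(u)+\frac c2t^2+o(t^2).$$
For small $t$ we have $w_t=g_t$ in $N$. With $\psi$ from Lemma \ref{L2}, the
function $\tilde w_t(x):=w_t(x+\psi(x))$ belongs to $D^{Ct}_R(u)$ for some $C$
independent of $t$, and
$$\EN_R(\tilde w_t)\le\EN_R(w_t)-ct^2\le\EN_R(u)-\frac c2t^2+o(t^2).$$
This contradicts stability.

Now we work in a fixed slice $\{x'\}\times\R^m$. Let $x_0\in\mathcal R$ lie in
the slice, and let $H$ be the hyperplane of the slice through $x_0$ orthogonal
to $\nu(x_0)$. The set
$$\{x\in H:\ u(x)=u(x_0),\ \nabla_yu(x)=\nabla_yu(x_0)\}$$
is closed in $H$, because $u$ is $C^1$ near the level $u(x_0)$. It is open in
$H$, because near each of its points the restriction of $u$ to the slice depends
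only on $\nu(x_0)\cdot y$. So it is all of $H$.

Two such hyperplanes must be parallel, since at a common point $\nabla_yu$ would
be normal to both. Hence there is a unit vector $\xi$ such that $\nabla_yu$ is
parallel to $\xi$ at all points of the slice where $u\notin Z$.

Suppose that $u$ is not constant on some line of the slice orthogonal to $\xi$.
Since $Z$ is nowhere dense, the line contains a segment on which $u$ is
nonconstant and takes no value in $Z$. But the derivative of $u$ along this
segment vanishes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $u$ is not monotone on some line parallel to $\R^m$. After a
rotation its direction is $e_n$. Let $t$, $B$, $g$ and $v$ be given by Lemma
\ref{L1}, and let $\delta>0$ be the energy saved there. By Lemma \ref{L3} there
is $\eta$, with compact support in some $B_R$, such that
$$\eta=1\ \text{ in }B\cup(B+te_n),\qquad|t|\,|\nabla\eta|\le\frac14,\qquad
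3t^2\int_\Omega\omega^*|\nabla\eta|^2<\delta .$$
Take $e=e_n$ and $w:=\max\{u,u^t\}$. By \eqref{lattice}, minimality and
\eqref{cost},
$$\EN_R(w)\le\EN_R(u^t)\le\EN_R(u)+\Delta(t)<\EN_R(u)+\delta .$$
We have $w=g$ in $B$, and $v=u\le w$ outside $B$. So $\max\{w,v\}\in D_R(u)$ has
energy $\EN_R(w)-\delta<\EN_R(u)$, a contradiction.

The last assertion follows as in \cite[Remark 2.6]{SV}. In each slice the open
set $\{u<z\}$ and its complement are both convex. So $\{u<z\}$ is empty, the
whole slice, or a half-space, and nested half-spaces have parallel boundaries.
\end{proof}

\section{Proof of Theorem \ref{T4}(a)}\label{power}

We write $\rho:=|\nabla_yu|$, $A:=F_{pp}(\nabla u,u,x')$ and
$d\mu:=b(u,x')\rho^2dx$. By \eqref{elliptic}, $\mu(B_R)\le a(R)$. The number
$\gamma:=\gamma(m,K)$ is the solution $\gamma>2$ of
\begin{equation}\label{gamma}
\Lambda:=\frac K4(\gamma-2)^2=\min\{m-1,\ 2m-3-2\gamma\}.
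\end{equation}

\emph{Step 1: the stability inequality.}
Let $\xi$ be Lipschitz with compact support in $\{\rho>0\}$. Let
$\Sigma(x,\cdot)$ be the inverse near $0$ of $s\mapsto u(x+s\nu(x))-u(x)$. It is
jointly $C^2$, and $\Sigma(x,0)=0$. Hence
$$u+t\xi=u\big(x+\Sigma(x,t\xi)\,\nu\big)\in D_R^{C|t|}(u)$$
for small $t$ and large $R$. So $u$ solves the Euler--Lagrange equation in
$\{\rho>0\}$, and its second variation satisfies
$$Q(\xi):=\int\big[A\nabla\xi\cdot\nabla\xi+V\xi^2\big]\,dx\ge0,\qquad
V:=F_{zz}-\dv\big(F_{pz}(\nabla u,u,x')\big).$$

Differentiating the equation in $y_i$ gives $\dv(A\nabla u_{y_i})=Vu_{y_i}$. We
insert $u_{y_i}=\rho\nu_i$, multiply by $\nu_i$ and sum over $i$. We find
$$\dv(A\nabla\rho)=(V+\mathcal N)\rho,\qquad
\mathcal N:=\sum_iA\nabla\nu_i\cdot\nabla\nu_i .$$
Consequently, for $\zeta$ Lipschitz with compact support in $\{\rho>0\}$,
\begin{equation}\label{Qrho}
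Q(\rho\zeta)=\int\rho^2\big[A\nabla\zeta\cdot\nabla\zeta-\mathcal N\zeta^2\big]\,dx .
\end{equation}

Let $\eta$ be any compactly supported Lipschitz function. We take
$\zeta=\eta\min\{(\rho/\delta-1)^+,1\}$ and let $\delta\to0$. The terms produced
by the second factor tend to $0$, since $\rho$ is locally Lipschitz and the
measure of $\{\delta<\rho<2\delta\}\cap\operatorname{supp}\eta$ tends to $0$.
Using \eqref{elliptic}, we obtain the Sternberg--Zumbrun inequality
\begin{equation}\label{SZ}
\int|\nabla\nu|^2\eta^2\,d\mu\le K\int|\nabla\eta|^2\,d\mu ,
\end{equation}
where $|\nabla\nu|^2:=\sum_i|\nabla\nu_i|^2$.

Let $\jx:=\sqrt{1+|x|^2}$, so that $|\nabla\jx|^2=1-\jx^{-2}$. For $R\ge1$ let
$\chi$ be a smooth cutoff supported in $B_{2R}$, with $\chi=1$ in $B_R$ and
$|\nabla\chi|\le C/R$. The choice $\eta=\jx^{1-\gamma/2}\chi$ in \eqref{SZ}
gives
\begin{equation}\label{upper}
\int|\nabla\nu|^2\jx^{2-\gamma}\chi^2d\mu\le
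\Lambda\int\big(1-\jx^{-2}\big)\jx^{-\gamma}\chi^2d\mu+CR^{-\gamma}\mu(B_{2R}).
\end{equation}

\emph{Step 2: a Hardy inequality along level sets.}
Let $\Pi:=I-\nu\otimes\nu$, acting on $\R^m$, and $H:=\dv_y\nu$. The matrix
$\rho^2\Pi=\rho^2I-\nabla_yu\otimes\nabla_yu$ is $C^1$ in $\R^n$. Its
derivatives vanish where $\rho=0$, and elsewhere
$$\dv_y(\rho^2\Pi)=D^2_yu\,\nabla_yu-\Delta_yu\,\nabla_yu
=\rho^2(\partial_\nu\nu-H\nu).$$
Moreover, $\Pi\nabla_y[b(u,x')]=0$. Put $s:=|\Pi y|^2/\jx^2\in[0,1]$.
Integrating the $y$-divergence of $b\rho^2\jx^{-\gamma}\chi^2\,\Pi y$, we get
$$\int(m-1-\gamma s)\jx^{-\gamma}\chi^2d\mu\le
\int\big|y\cdot(\partial_\nu\nu-H\nu)\big|\jx^{-\gamma}\chi^2d\mu
+CR^{-\gamma}\mu(B_{2R}).$$

The vector $\partial_\nu\nu$ is orthogonal to $\nu$, and $H$ is the trace of
$D_y\nu$ on $\nu^\perp$. Hence
$|\partial_\nu\nu|^2+H^2/(m-1)\le|\nabla\nu|^2$. Since also
$(y\cdot\nu)^2\le(1-s)\jx^2$, the Cauchy--Schwarz inequality gives
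\begin{align*}
2\big|y\cdot(\partial_\nu\nu-H\nu)\big|
&\le2|\nabla\nu|\,\jx\,\big(s+(m-1)(1-s)\big)^{1/2}\\
&\le|\nabla\nu|^2\jx^2+m-1-(m-2)s .
\end{align*}
By \eqref{gamma}, for all $s\in[0,1]$,
$$2(m-1-\gamma s)-\big(m-1-(m-2)s\big)=m-1+(m-2-2\gamma)s\ge\Lambda .$$
Therefore
\begin{equation}\label{lower}
\Lambda\int\jx^{-\gamma}\chi^2d\mu\le
\int|\nabla\nu|^2\jx^{2-\gamma}\chi^2d\mu+CR^{-\gamma}\mu(B_{2R}).
\end{equation}

Combining \eqref{upper} and \eqref{lower}, we arrive at
$$\Lambda\int_{B_R}\jx^{-\gamma-2}\,d\mu\le CR^{-\gamma}a(2R).$$
The right hand side tends to $0$ along a sequence $R\to\infty$. So $\mu=0$, that
is, $\nabla_yu\equiv0$.\qed

\section{Examples}\label{examples}

We now prove Theorem \ref{T3} and Theorem \ref{T4}(b). In Theorem \ref{T3} it is
enough to obtain \eqref{Psi} with $C\Psi$ in place of $\Psi$, since $F$ can be
multiplied by a small constant. We start with a weight that satisfies a Hardy
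inequality. Here $r=|x|$, and $\xi_r$ is the radial derivative of $\xi$.

\begin{lemma}\label{weight}
Let $\Psi$ be as in Theorem \ref{T3} and let $d\ge1$. There is a smooth positive
radial function $w$ on $\R^d$ such that $\int_{B_R}w\le C\Psi(R)$ for $R\ge1$,
and
\begin{equation}\label{hardy}
\int_{\{r>r_0\}}e^{-r}\xi^2\,dx\le C\int_{\{r>r_0\}}w\,\xi_r^2\,dx
\end{equation}
for all $r_0\ge0$ and all compactly supported Lipschitz functions $\xi$.
\end{lemma}

\begin{proof}
The numbers $\eps_j:=4^j/\Psi(2^j)$, $j\ge0$, are summable, and so are
$\delta_j:=\sum_i2^{-|i-j|}\eps_i$. We have $\delta_j\ge\eps_j$ and
$\delta_j/2\le\delta_{j+1}\le2\delta_j$. Hence $M_j:=4^j/\delta_j$ satisfies
$$M_j\le\Psi(2^j),\qquad2M_j\le M_{j+1}\le8M_j .$$
Take $w$ constant in $B_1$ and comparable to $2^{-jd}M_j$ on
$2^j\le r\le2^{j+1}$. Then
$\int_{B_R}w\le C\sum_{2^j\le R}M_j\le C\Psi(R)$. Moreover,
$$J(r):=\int_r^\infty\frac{ds}{w(s)\,s^{d-1}}$$
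is finite for $r>0$, because $J(1)\le C\sum_j\delta_j$. On each ray, for
$r>r_0$, the Cauchy--Schwarz inequality gives
$$\xi(r)^2\le J(r)\int_{r_0}^\infty w\,\xi_s^2\,s^{d-1}ds .$$
Since $e^{-r}J(r)r^{d-1}$ is integrable on $(0,\infty)$, \eqref{hardy} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $U$ be a smooth positive radial function on $\R^m$ with negative radial
derivative for $y\ne0$. We choose it equal to $U(0)-|y|^2$ near the origin, and
equal to the exponentially decaying fundamental solution of $1-\Delta$ for
$|y|\ge1$. Then $\Delta U=f(U)$, where $f$ is smooth on $(0,U(0)]$, $f(z)=z$
near $0$, and $f$ is constant near $U(0)$. So $\Delta U=W'(U)$ for some
$W\in C^\infty(\R)$ with $W''$ bounded.

Let $w$ be given by Lemma \ref{weight} with $d=n-m$. For small $\eps>0$ put
$\theta(x'):=\eps e^{-|x'|^2}$ and
$$F(p,z,x'):=\frac{w(x')}2|p'|^2+\theta(x')\Big(\frac12|p_y|^2+W(z)\Big),
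\qquad u(x):=U(y).$$
If $\xi$ is Lipschitz with compact support in $B_R$, an integration by parts in
$y$ gives
$$\EN_R(u+\xi)-\EN_R(u)\ge\frac12\int\big[w\,|\nabla_{x'}\xi|^2
-\|W''\|_\infty\,\theta\,\xi^2\big]\,dx .$$
For small $\eps$ this is nonnegative, by \eqref{hardy} applied for each fixed
$y$. So $u$ is a classical minimizer. Finally,
$$\int_{B_R}|F_{pp}|\,|\nabla u|^2\le\|\nabla U\|_{L^2(\R^m)}^2
\int_{\{|x'|<R\}}(w+\theta)\,dx'\le C\Psi(R).\qedhere$$
\end{proof}

The remaining examples have $m=n\ge2$ and $u=r^2/2$. Their stability is reduced
to a Hardy inequality, as for radial solutions of semilinear equations
\cite{CC}.

Let $b>0$ and $\lambda\ge0$ be smooth radial functions, with $b$ constant and
$\lambda=0$ near the origin, and set $\kappa:=1+\lambda r^2$. We regard $b$ and
$\lambda$ also as smooth functions of $z=r^2/2$, constant for $z\le0$. Fix a
smooth nondecreasing $\beta:\R\to[1/2,3/2]$, with $\beta(0)=\beta'(0)=1$ and
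$\beta'=0$ outside $[-1,1]$. Define
\begin{equation}\label{Frad}
F(p,z):=b(z)\int_0^{|p|^2/2}\beta\big(\lambda(z)(\tau-z)\big)\,d\tau+W(z).
\end{equation}
Then $F_{pp}=b\,(\beta I+\lambda\beta'\,p\otimes p)>0$. Since $|\nabla u|^2/2=u$,
along $u$ we have
$$F_p=b\,x,\qquad A:=F_{pp}=b\,(I+\lambda\,x\otimes x),\qquad|A|=b\kappa .$$
The Euler--Lagrange equation $\dv(bx)=F_z$ prescribes $W'$ on $[0,\infty)$ as a
smooth function. We choose $W\in C^\infty(\R)$ accordingly, so that $u$ is a
critical point.

\begin{lemma}\label{radial}
The function $u=r^2/2$ is stable for \eqref{Frad} provided that
\begin{equation}\label{radstab}
\int b\kappa r^2\zeta_r^2\,dx\ge(n-1)\int b\,\zeta^2\,dx
\end{equation}
for all Lipschitz $\zeta$ with compact support in $\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Here $\rho=r$, $\nu=x/r$ and $\mathcal N=(n-1)b/r^2$. Also
$A\nabla\zeta\cdot\nabla\zeta\ge b\kappa\zeta_r^2$. So the identity
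\eqref{Qrho}, which uses only the equation, gives $Q(\xi)\ge0$ for $\xi$
vanishing near the origin. A point has zero capacity, and hence $Q(\xi)\ge0$ for
all compactly supported Lipschitz $\xi$.

If $v\in D^t_R(u)$, then $\xi:=v-u$ has compact support in $B_R$ and
$\|\xi\|_{C^{0,1}}\le Ct$. By Taylor's formula,
$\EN_R(v)-\EN_R(u)=\frac12Q(\xi)+O(t^3)$, uniformly in $v$.
\end{proof}

To verify \eqref{radstab}, we expand $\int b\,k\,(r\zeta_r+g\zeta/k)^2\ge0$ and
integrate by parts. For smooth radial functions $g$ and $k>0$ this gives
\begin{equation}\label{riccati}
\int b\,k\,r^2\zeta_r^2\,dx\ge\int\Big[g\Big(n+\frac{rb_r}b\Big)+rg_r
-\frac{g^2}k\Big]\,b\,\zeta^2\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Let $w$ be given by Lemma \ref{weight} with $d=n$. Take $b=\eps b_0$, where
$b_0>0$ equals $1$ for $r\le1$ and $e^{-r^2}$ for $r\ge2$. Choose $\lambda$ so
that $b\lambda r^4\le w$, with equality for $r\ge1$. We use \eqref{riccati} with
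$k=1$ and $g=n/2$. Since $n^2/4\ge n-1$, we obtain
\begin{align*}
\int\big[b\kappa r^2\zeta_r^2-(n-1)b\zeta^2\big]
&\ge\int_{\{r>1\}}\Big[w\,\zeta_r^2+\frac n2\,rb_r\,\zeta^2\Big]\\
&\ge\int_{\{r>1\}}\big[w\,\zeta_r^2-C\eps e^{-r}\zeta^2\big].
\end{align*}
By \eqref{hardy}, this is nonnegative for small $\eps$. So $u$ is stable.
Finally, $|A|\,|\nabla u|^2=b\kappa r^2\le br^2+w$, whose integral over $B_R$ is
at most $C\Psi(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
Choose $\kappa$ nondecreasing, equal to $1$ near the origin and equal to $K$ for
$r\ge1$. Then \eqref{elliptic} holds. Since $n\ge2\sqrt{n-1}$, we can choose $b$
with $b=1$ for $r\le1$ and
$$n+\frac{rb_r}b\ge2\sqrt{\frac{n-1}\kappa}\qquad\text{for all }r,$$
with equality for $r\ge2$. For $k=\kappa$ and $g=\sqrt{(n-1)\kappa}$, the
bracket in \eqref{riccati} is at least $n-1$. So $u$ is stable.

For $r\ge2$, the function $b$ is a constant multiple of
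$r^{2\sqrt{(n-1)/K}-n}$. This gives the bound on
$a(R)=\int_{B_R}b\kappa r^2\,dx$. It remains to check \eqref{doubling}. Where
$\beta'\ne0$ in the formula for $F_{pp}$, we have
$\lambda|p|^2\le2\lambda|z|+2\le K+1$. Hence $bI/2\le F_{pp}\le CbI$ for all
$(p,z)$, and \eqref{doubling} follows.
\end{proof}

\end{document}
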